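\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\bm}{\mathbf m}
\newcommand{\om}{\omega}
\newcommand{\del}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Meff}{\MM^{\frac1r,\bm,\mathrm{eff}}_{g,n}}
\newcommand{\Mspin}{\MM^{\frac1r,\bm}_{g,n}}

\title{Jumping loci in the moduli spaces of effective $r$-spin structures}
\author{Claude}
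\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk proved that the moduli stack of curves with an effective $r$-spin
structure $D$ is smooth and has a point with $h^0(D)=1$. For $r\ge3$ we give sharp
bounds for the dimension of the locus where $h^0(D)>1$, and of the loci $S^i_r$ of
$r$-spin curves with at least $i+1$ sections. Without marked points we find
$\dim S^i_r$ for all $r\ge3$, all $i$ and all genera. We also extend the smoothness
theorem to pencils: primitive $r$-spin pencils form a normal local complete
intersection, whose dimension we compute.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $g\ge2$, $r\ge2$, $d\ge0$ and $\bm=(m_1,\ldots,m_n)$ are non-negative
integers with $rd+\sum m_j=2g-2$. Following \cite{P}, we write $\Meff$ for the stack
of smooth $n$-pointed curves $(C,p_1,\ldots,p_n)$ of genus $g$ with an effective
divisor $D$ such that $rD+\sum m_jp_j$ is canonical. We write $\Mspin$ for the stack
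of pointed curves with an $r$-th root $L$ of $\om_C(-\sum m_jp_j)$, and
$S^i_r(g,\bm)\subset\Mspin$ for the locus $h^0(L)\ge i+1$.

The main theorem of \cite{P} says that $\Meff$ is smooth of dimension $2g-2+d+n$ and
contains a point with $h^0(D)=1$. It implies that $S^i_r(g,\bm)$ has codimension at
least $g-1-d+i$. We sharpen the second assertion and this estimate to optimal bounds.
For $0\le c<r$ let $n_c$ be the number of $j$ with $m_j\equiv c\pmod r$. Let $o$ be
the number of odd $c$ for which $n_c$ is odd, and put
$$\mu=n_0+\sum_{c=1}^{r-1}\lfloor n_c/2\rfloor .$$

\begin{thm}\label{main}
Assume that $r\ge3$.

\noindent
(a) If all $m_j>0$, then the locus $h^0(D)\ge2$ in $\Meff$ has dimension at most
$2g-1+\lfloor (d+n)/2\rfloor$. Equality holds if $d\ge2$ and the $m_j$ can be grouped
into pairs of equal numbers, in particular if $d\ge 2$ and $n=0$.

\noindent
(b) If $i\ge1$ and $(r,i)\ne(3,1)$, then
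$$\dim S^i_r(g,\bm)\le 2g-1+\mu .$$
Equality holds if all $m_j<r$, $2i\le d-o$, and either $r$ is odd or $o=0$.

\noindent
(c) If all $m_j<3$, then $\dim S^1_3(g,\bm)\le\max\{2g-1+\mu,\ g+2d+n-1\}$.
For $n=0$ the dimension equals $g+2d-1$.
\end{thm}

By (a), the jumping locus has codimension at least $(d+n)/2-1$. In particular, if
$d+n\ge3$ then $h^0(D)=1$ at a general point of every component. By (b), the
codimension of $S^i_r(g,\bm)$ is at least $g-2$ for $(r,i)\neq(3,1)$, $i\ge1$.

The smoothness assertion also has an analogue for pencils. A cover $f:C\to\P^1$ is
\emph{primitive} if there is no field strictly between $\C(\P^1)$ and $\C(C)$. Let
$d\ge2$ and all $m_j>0$. Let $\PP^+$ be the stack of collections
$(C,f,p_1,\ldots,p_n)$, where $f:C\to\P^1$ has degree $d$, is taken up to $\PGL_2$,
and satisfies $\om_C\simeq f^*\OO(r)(\sum m_jp_j)$. Let $\PP\subset\PP^+$ be the open
substack where $f$ is primitive and $\sum m_jp_j$ contains no fiber of $f$. Here we
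also allow $r=0,1$.

\begin{thm}\label{pencil}
Every component of $\PP^+$ has dimension at least $g+2d+n+r-4$. The stack $\PP$, if
nonempty, is a normal local complete intersection of exactly this dimension, and it is
smooth outside a closed subset of codimension at least $2d+2r+1$.
\end{thm}

Theorem \ref{pencil} is proved in section \ref{pensec}. A point where the tangent
space is too large carries an extra function $h$ such that $dh/df$ is regular at the
ramification points of $f$. The variation of $h$ is then controlled by a holomorphic
differential, so such points depend on only about $g$ parameters. This gives all the
upper bounds of Theorem \ref{main} except for $r=3$, $i\ge2$. That case is treated in
section \ref{netsec}. There we show that a family which is too large would produce
many curves on a fixed rational surface, and we exclude this by the Hodge index
theorem. The equalities are proved in section \ref{compsec}.

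Earlier work beyond \cite{P} is of two kinds. Bullock \cite{Bul} found the Weierstrass
gaps at a general point of each component of the minimal stratum of differentials, and
Bud \cite{Bud} proved Brill--Noether theorems for general points of strata. These
results do not estimate the jumping loci. For $r=2$, $n=0$, Harris \cite{H} and
Teixidor i Bigas \cite{T} showed that the locus of theta-characteristics with $i+1$
sections has codimension between $2i-1$ and $\binom{i+1}{2}$. Teixidor i Bigas also
settled the cases $i\le4$, and Benzo \cite{Be} constructed components of codimension
$\binom{i+1}2$. It is suggested in \cite{P} that the analysis of \cite{T} should
extend to all $r$ and $\bm$. For $r\ge3$ we know of no estimate better than the one in
\cite{P}. Our method does not settle the case $r=2$; see section \ref{twosec}.

Here are two consequences. The first follows from Theorem \ref{main}, \cite{P} and
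Clifford's theorem. The second is the extension of the bound $2i-1$.

\begin{cor}
Let $r\ge3$, $n=0$ and $rd=2g-2$. Then $S^i_r$ is nonempty exactly for $i\le d/2$, and
in this range
$$\dim S^i_r=\begin{cases}2g-2+d,& i=0,\\ 7(g-1)/3,& (r,i)=(3,1),\\
2g-1&\text{otherwise.}\end{cases}$$
\end{cor}

\begin{cor}\label{teix}
Let $r\ge2$, $i\ge2$, and let $X$ be a component of $S^i_r(g,\bm)$ for whose general
member $|L|$ is base point free and birational. Then $X$ has codimension at least
$2(g-d+i)-r-1$ in $\Mspin$.
\end{cor}

\noindent
{\it Conventions}. We work over $\C$ and pass to \'etale or analytic charts of moduli
stacks without comment. For a divisor $D$, $H^0(D)$ is the space of rational functions
with poles bounded by $D$.

\section{Dimension calculations}\label{calcsec}

\subsection{Fibers over $\MM_g$}

\begin{lem}\label{fermat}
Let $\om_t$, $t\in T$, be a holomorphic family of nonzero holomorphic $1$-forms on a
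fixed curve $C$, with $T$ a connected manifold. Suppose that its divisor is
$\sum l_jq_j(t)$ with distinct $q_j(t)$. Among the zeros that move, let $(q_j)_{j\in J}$
be those of the smallest multiplicity. Then $(q_j)_{j\in J}:T\to C^J$ has rank at most
$|J|/2$.
\end{lem}

\begin{proof}
Let $l$ be this multiplicity and $\del$ a tangent vector to $T$. The function
$\varphi=\del\om/\om$ has at most simple poles, located at the moving zeros, with
residues $-l_j\del q_j$ in local coordinates. So the only poles of $\varphi^{l+1}\om$
are simple poles at the $q_j$ with $j\in J$. The residue theorem gives
$\sum_{j\in J}c_j(\del q_j)^{l+1}=0$, with $c_j\neq0$ independent of $\del$. Let
$V\subset\C^J$ be the image of the tangent map. The gradient
$(v_j)\mapsto(c_jv_j^l)$ has finite fibers and sends $V$ to its annihilator. Hence
$\dim V\le|J|-\dim V$.
\end{proof}

\begin{lem}\label{fibers}
(i) If all $m_j>0$, the fibers of $\Meff\to\MM_g$ have dimension at most $(d+n)/2$.

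\noindent
(ii) The fibers of $S^0_r(g,\bm)\to\MM_g$ have dimension at most $\mu$.
\end{lem}

\begin{proof}
(i) There are at most $d+n$ zeros, and they determine the point up to finitely many
choices. Apply Lemma \ref{fermat}, restrict to a general fiber of the map to $C^J$, and
use induction on the number of moving zeros.

(ii) Let $T$ be a manifold in a fiber, immersed in $C^n$. Fixing the points $p_j$ with
$r\mid m_j$ lowers its dimension by at most $n_0$. Suppose that $p_1$ still moves.
Consider all families $\om_t$ as in Lemma \ref{fermat}, defined on open subsets of $T$,
whose divisor is congruent to $\sum m_jp_j$ modulo $r$. They exist since $h^0(L)>0$.
Choose one with the smallest multiplicity at $p_1$, and a vector field $\del$ that
moves $p_1$.

If all moving zeros had multiplicity at least $r$, then $(\del\om/\om)^r\om$ would be
another such family, with smaller multiplicity at $p_1$. So the smallest multiplicity
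of a moving zero is less than $r$. Therefore $J$ consists of marked points whose
weights lie in one residue class. These points contribute at most
$\lfloor|J|/2\rfloor$ parameters. We fix them and conclude by induction.
\end{proof}

We will use the following result of Arbarello and Cornalba (\cite{AC}; see also
\cite[Section 3.B]{HM}). A family of pairwise non-isomorphic maps from curves $C$ of
genus $g$ to a smooth surface $Y$, birational onto their images, has dimension at most
$\max\{g,\ g-1-K_Y\cdot C\}$.

\begin{lem}\label{good}
A very general curve $C$ in an irreducible subvariety of $\MM_g$ of dimension at least
$2g$ has the following properties.

\noindent
(G1) It is not hyperelliptic and has no map of degree $\ge2$ to a curve of positive
genus. Hence every nonconstant map $C\to\P^1$ factors through a primitive map
$C\to\P^1$ of degree $\ge3$.

\noindent
(G2) If $C\to Y_0$ is birational onto its image, then $-K_{Y_0}\cdot C\ge g+9$ for
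$Y_0=\P^2$, and $-K_{Y_0}\cdot C\ge g+7$ for a Hirzebruch surface $Y_0$.
\end{lem}

\begin{proof}
Hyperelliptic curves have $2g-1$ moduli. By the Hurwitz formula, covers of degree
$\ge2$ of curves of positive genus have at most $2g-2$. This gives (G1).

For (G2), note that $\dim\operatorname{Aut}Y_0$ is $8$ for the plane and at least $6$
for a Hirzebruch surface. This group acts on our maps with finite stabilizers, because
the image is not a line and, in the second case, meets a general fiber in at least
three points. Now apply the bound just quoted.
\end{proof}

\subsection{Tangent spaces}\label{tansec}

Fix $k\ge0$, positive integers $l_1,\ldots,l_\nu$, and $N\in\{1,2\}$. We consider
collections $(C,\phi,q_1,\ldots,q_\nu)$, where the $q_j$ are distinct, $\phi:C\to\P^N$
is nonconstant with $\deg\phi^*\OO(1)=e$, and
\begin{equation}\label{cond}
\om_C\simeq\phi^*\OO(k)(E),\qquad E=\sum l_jq_j .
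\end{equation}
Working locally, we assume that the preimage $D_\infty$ of the hyperplane at infinity
is reduced and disjoint from $E$. Put
$$K=kD_\infty+E,\qquad Z=D_\infty+\sum q_j .$$
Let $\om$ be a form with divisor $K$. Note that $\dim H^0(K)=g$.

Given a vector bundle $\FF$ on $C$ and a nonzero map $\rho:\FF\to\om_C(Z)$, set
$$\NN=\operatorname{coker}(\TT_C(-Z)\to\FF^\vee),\qquad
W=\{h\in H^0(K):\ dh\in\rho H^0(\FF(K))\}.$$
For $\FF=\phi^*\Omega^1_{\P^N}(\log\infty)$, the space $H^0(\NN)$ classifies first order
deformations of $(C,\phi,q_1,\ldots,q_\nu)$. The next lemma is a dual form of the
tangent space computation in \cite{P}.

\begin{lem}\label{conormal}
There is a subspace of codimension $g-\dim W$ in $H^0(\NN)$ which contains every
element whose image in $H^1(\TT_C(-Z))$ is a deformation keeping $K$ canonical.
\end{lem}

\begin{proof}
Let $(v_{ij})$ be a \v Cech cocycle of such a deformation. Since $\om$ extends with
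divisor $K$, we have $d\langle\om,v_{ij}\rangle=(a_i-a_j)\om$ with regular functions
$a_i$. For $h\in H^0(K)$ this gives
$$\langle\om,v_{ij}\rangle\,dh=d\big(h\langle\om,v_{ij}\rangle\big)-(a_i-a_j)h\om .$$
The last term is a coboundary, and $d:H^1(\OO_C)\to H^1(\om_C)$ is zero. So the
deformation is annihilated by $\om\,dh\in H^0(\om_C^2(Z))$. By Serre duality,
$\om\,dh$ annihilates the whole image of $H^0(\NN)$ if and only if it comes from
$H^0(\FF\otimes\om_C)$, that is, if and only if $h\in W$.
\end{proof}

Now let $\CC\to T$ be a family of such collections over a manifold. Let $x$ (or $x,y$)
denote the affine coordinates of $\P^N$, viewed as functions on $\CC$. We lift a vector
field $\del$ on $T$ to the unique meromorphic vector field on $\CC$ with $\del x=0$, and
keep the same name for it. This lifting respects brackets.

Let $h$ be a section of $\OO_\CC(K)$. Let $\alpha$ be a section of
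$\Omega^1_\CC(\log Z)(K)$ that agrees with $dh$ on the fibers. Then
\begin{equation}\label{theta}
\theta=dh-\alpha\quad\text{defines linear maps}\quad\theta:T_tT\to H^0(C_t,K).
\end{equation}
Indeed, $dh$ is also a section of $\Omega^1_\CC(\log Z)(K)$, and the kernel of
$\Omega^1_\CC(\log Z)\to\om_{\CC/T}(Z)$ is the pull-back of $\Omega^1_T$. In our
applications $\theta$ is the pull-back of a contact form. That it controls deformations
is familiar from the theory of Legendrian submanifolds \cite{Me}.

We also need the following form of the basic lemma of \cite{AC}.

\begin{lem}\label{const}
Let $\psi$ be a meromorphic function on $\CC$ such that $x,\psi$ generate the function
field of a general fiber. Suppose that $T$ has no submanifold of dimension $>\nu$ along
which $(C_t,x,\psi)$ is constant. Then for general $t$ the space
$\{\del\in T_tT:\del\psi=0\}$ has dimension at most $\nu$.
\end{lem}

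\begin{proof}
On an open set these spaces form a distribution closed under brackets. Over a leaf we
have $dx\wedge d\psi=0$, so the plane curve $(x,\psi)(C_t)$ is constant. This curve
determines $(C_t,x,\psi)$.
\end{proof}

\section{Pencils}\label{pensec}

\subsection{Proof of Theorem \ref{pencil}}

We will apply the theorem to auxiliary covers, so we use the notation $(k,e,l_j,\nu)$
of section \ref{tansec} in place of $(r,d,m_j,n)$. We do not divide by $\PGL_2$. The
dimension to be established is then
$$\delta=g+2e+\nu+k-1 .$$

The stack of all covers of degree $e$ with $\nu$ marked points is smooth of dimension
$2g-2+2e+\nu$. In the projectivized Hodge bundle over it, $\PP^+$ is the locus of forms
vanishing on $K$. A holomorphic form has zero trace on $\P^1$. So its restriction to $K$
lies in the kernel of the surjection
$$H^0(\om_C|_K)\to H^0(\om_C|_{kD_\infty})\xrightarrow{\operatorname{tr}}
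H^0(\om_{\P^1}|_{k\infty}).$$
Thus $\PP^+$ is locally cut out by $2g-2-k$ equations in a smooth stack of dimension
$3g-3+2e+\nu$. All its components have dimension at least $\delta$.

Take $\FF=f^*\Omega^1_{\P^1}(\log\infty)$. By Lemma \ref{conormal}, the tangent space to
$\PP$ has dimension at most $g-2+2e+\nu+\dim W$. Since $E$ contains no fiber,
$W\cap\C(x)$ consists of the polynomials of degree $\le k$. So $\PP$ is smooth of
dimension $\delta$ wherever $\dim W=k+1$.

Let $T\subset\PP$ be a smooth irreducible subvariety over which the spaces $W$ form a
vector bundle of rank at least $k+2$. Let $\widetilde T$ be the total space of this
bundle and $h$ the tautological function on the family over $\widetilde T$. At a general
point $h\notin\C(x)$, so $\C(x,h)=\C(C)$ by primitivity. Let $u$ be the derivative of
$h$ with respect to $x$ along the fibers. By the definition of $W$, we can use
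$\alpha=u\,dx$ in (\ref{theta}), and then $\theta(\del)=\del h$. The map $\theta$ has
rank at most $g$. By Lemma \ref{const}, its kernel has dimension at most $\nu$. Hence
$$\dim T\le g+\nu-k-2=\delta-(2e+2k+1).$$
It follows that $\PP$ has pure dimension $\delta$, and the bound on its singular locus
holds. So $\PP$ is a local complete intersection, and it is normal by Serre's
criterion.\qed

\subsection{Allowing fibers in the divisor}

\begin{prop}\label{count}
Let $T$ be an irreducible family of triples $(C,f,E_0)$, generically finite over its
image in the moduli space of such triples. Here $f:C\to\P^1$ is primitive of degree
$e\ge3$ and is taken up to $\PGL_2$, the divisor $E_0$ is effective, and
$\om_C\simeq f^*\OO(k)(E_0)$ with $k\ge0$. For a general member, let $\nu_1$ be the
number of simple points of $E_0$. Let $\nu_3$ be the number of points of multiplicity
$\ge3$ whose fiber is not contained in $E_0$. Then
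$$2\dim T\le 4g-2-(k-4)(e-2)+\nu_1-\nu_3 .$$
\end{prop}

\begin{proof}
Write $E_0=f^*G+E$, where $G=\sum c_yy$ and $E=\sum l_qq$ are effective and $E$ contains
no fiber. Put $k'=k+\deg G$. Call a point of $G$ \emph{free} if it is neither a branch
point nor in $f(E)$. The triple is determined, up to finitely many choices, by
$(C,f,E)$ and the free points. Theorem \ref{pencil} and the equality
$2g-2=k'e+\deg E$ give
$$2\dim T\le4g-2-(k'-4)(e-2)+\sum_{q\in E}(2-l_q)+2\,\#\{\text{free points}\}.$$
Subtract $4g-2-(k-4)(e-2)$ from the right side and split the rest over the points
$y\in\P^1$. The points $y\notin G$ contribute at most the number of simple points of
$E_0$ over them, minus $\nu_3$. A free point contributes $2-c_y(e-2)$. This is at most
$0$ if $c_y\ge2$. It is at most $1$ if $c_y=1$, and in that case the fiber consists of
simple points of $E_0$.

Any other $y\in G$ contributes at most $a_y-(e-2)$, where $a_y$ is the number of $q$
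over $y$ with $l_q=1$. It remains to see that $a_y\le e-2$. Otherwise, since $E$ does
not contain the fiber, there are two possibilities. Either the fiber is unramified and
exactly one of its points is not in $E$, or it has one simple ramification point and
$l_q=1$ at all its $e-1$ points. Take a form with divisor $k'f^*y'+E$, where $y'\ne y$.
In both cases exactly one point of the fiber contributes to the value of its trace at
$y$. So the trace is a nonzero holomorphic form on $\P^1$, which is impossible.
\end{proof}

\subsection{Upper bounds in Theorem \ref{main}, except for $r=3$, $i\ge2$}\label{uppersec}

(a) Let $X$ be a component of the locus. If its image in $\MM_g$ has dimension at most
$2g-1$, we apply Lemma \ref{fibers}(i). Otherwise (G1) holds for a very general member.
Then $D=f^*y+B$, with $B\ge0$ and $f$ primitive of degree $3\le e\le d$. The point of
$X$ is determined, up to finitely many choices, by $y$ and the triple
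$(C,f,rB+\sum m_jp_j)$. Proposition \ref{count} with $k=r$ gives
$$\dim X\le1+2g-1+(e-2)/2+n/2\le2g-1+(d+n)/2 .$$

(b), (c). Twisting $L$ by $\sum\lfloor m_j/r\rfloor p_j$ reduces (b) to the case
$m_j<r$. Forgetting the points of weight $0$ lowers both sides of each inequality by
$n_0$. So we assume $0<m_j<r$.

Let $X$ be a component of $S^i_r(g,\bm)$ with $\dim X\ge2g+\mu$. By Lemma
\ref{fibers}(ii), its image in $\MM_g$ has dimension at least $2g$, so Lemma \ref{good}
applies. Hence $L=f^*\OO(1)(B)$, with $B\ge0$ and $f$ primitive of degree
$3\le e\le d$. As above,
\begin{equation}\label{up}
2\dim X\le4g-2-(r-4)(e-2)+n_1 .
\end{equation}
For $r\ge4$ this contradicts $\dim X\ge 2g+\mu$, since $2\mu\ge n_1-1$. For $r=3$ it
gives $\dim X\le2g-2+(d+n_1)/2=g+2d+n-1$.\qed

\section{Nets}\label{netsec}

In this section we prove the bound in Theorem \ref{main}(b) for $r=3$, $i\ge2$. As
before we may assume $0<m_j<3$. Suppose, for a contradiction, that
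$X\subset S^2_3(g,\bm)$ is irreducible and $\dim X\ge2g+\mu$. A very general member of
$X$ satisfies (G1) and (G2).

\subsection{Reduction to plane curves}

Choose a net in $|L|$, with base divisor $B$ and associated map $\phi:C\to\P^2$. If
$\phi$ is not birational onto its image, then by (G1) the image is rational, of degree
at least $2$. So $L=f^*\OO(2)(B')$, with $B'\ge0$ and $f$ primitive of degree $\ge3$.
Proposition \ref{count} with $k=6$ then gives $2\dim X\le4g-2+n_1$, a contradiction.

So $\phi$ is birational. We are in the setting of section \ref{tansec}, with $N=2$,
$k=3$ and $E=3B+\sum m_jp_j$. As there, $e=\deg\phi^*\OO(1)$ and $\nu$ is the number of
distinct points of $E$. Put
$$s=2\mu+\deg E-\nu\ge0 .$$
The divisor $E$ has at most $n_1\le2\mu+1$ simple points. Hence $\nu\le s+1$ and
$\deg E\le2s+1$. Also $2g-2=3e+\deg E$, and $3e\ge g+9$ by (G2). We record the
consequences:
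\begin{equation}\label{basic}
\nu\le\min\{s+1,\,g-11\},\qquad 3e\le2g-2\le\min\{3e+2s+1,\,6e-20\},\qquad e\ge7 .
\end{equation}

\begin{lem}\label{gon}
A very general member of $X$ also satisfies

\noindent
(G3) every nonconstant map $C\to\P^1$ has degree $b$ with $4b\ge e+13$.
\end{lem}

\begin{proof}
Let $f$ have the minimal degree $b$. By (G1), it is primitive and $b\ge3$. Let $D'$ be a
general line section of $\phi$. The triples $(C,f,3D'+E)$ form a family of dimension at
least $\dim X+2$. A general line contains the image of no fiber of $f$, and it avoids
the images of the fibers that meet $E$. So $\nu_3\ge e$. Proposition \ref{count} with
$k=0$ gives
$$2(2g+\mu+2)\le4g-2+4(b-2)+n_1-e ,$$
and we conclude using $2\mu\ge n_1-1$.
\end{proof}

Let $T$ be a smooth irreducible variety, immersed in the moduli space of collections
$(C,\phi,q_1,\ldots,q_\nu)$, obtained in this way from an open part of $X$ by taking
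nets with all their projective frames. Then
$$\dim T\ge2g+8+\mu .$$
Call a point of $T$ \emph{good} if it satisfies (G1)--(G3). The other points lie in a
countable union of proper closed subvarieties; we discard that whole union from the set
of good points.

\subsection{Construction of a surface}

By a \emph{subfamily} we mean a connected complex submanifold $\La\subset T$ of
dimension greater than $g+\nu$ that contains a good point. Good points are dense in
$\La$, so we may shrink $\La$ whenever convenient. By (\ref{basic}), $T$ is a subfamily.

Let $\FF\subset\Omega^1_{\CC_\La}(\log Z)$ be the saturated subsheaf generically spanned
by $dx$ and $dy$. By Lemma \ref{const}, the space $\{\del\in T_t\La:\del y=0\}$ has
dimension at most $\nu$ for general $t$. So $\FF$ has rank $2$. After shrinking $\La$,
it is a subbundle, and the kernel of $\FF\to\om_{\CC/\La}(Z)$ is a line subbundle
$M^{-1}$ of the pull-back of $\Omega^1_\La$. Generically $M^{-1}$ is spanned by the form
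$\del\mapsto\del y$.

On a general fiber $C$ we get $h^0(M)\ge\dim\La-\nu>g$. Therefore
\begin{equation}\label{M}
\deg M\ge2g,\qquad H^1(M)=0,\qquad H^0(M^{-1}(K))=0 .
\end{equation}
Form $\NN$ and $W$ from $\FF|_C$, and let $w(\La)$ be the generic dimension of $W$. The
sheaf $\NN$ is an extension of $M$ by a torsion sheaf, so
$$h^0(\NN)=\chi(\NN)=g-1+e+\nu-\deg\FF|_C .$$
Pairing local logarithmic lifts of tangent vectors with $\FF$ gives a map
$T_t\La\to H^0(\NN)$. It is injective, because $\FF$ contains
$\phi^*\Omega^1_{\P^2}(\log\infty)$ and $\La$ is immersed in the moduli space. By Lemma
\ref{conormal},
\begin{equation}\label{tan}
\dim\La\le e+\nu-1-\deg\FF|_C+w(\La).
\end{equation}

\begin{lem}\label{leaf}
There is a subfamily $\La$ such that $w=w(\La)$ satisfies
\begin{equation}\label{large}
w\ge11,\qquad\dim\La+w\ge2g+19+s,
\end{equation}
and such that $\OO(K)$ has sections $\psi_1,\ldots,\psi_w$ over $\CC_\La$, linearly
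independent on each fiber, with $d\psi_j\wedge dx\wedge dy=0$.
\end{lem}

\begin{proof}
We have $\deg\FF|_C\ge-2e$. So (\ref{tan}) for $T$ gives
$w(T)\ge11+\mu+\deg E-\nu$, and $T$ satisfies (\ref{large}). Choose a subfamily $\La$ of
minimal dimension satisfying (\ref{large}).

Let $\widetilde\La$ be the total space of the bundle $W$ over $\La$, and $h$ the
tautological function. By (\ref{M}), there is a unique section $\alpha=u\,dx+v\,dy$ of
$\FF(K)$ that agrees with $dh$ on the fibers. Consider the form $\theta$ of
(\ref{theta}) near a general point of $\widetilde\La$ lying over a good point. Let
$c\le g$ be its rank and $\DD$ its kernel. On vectors tangent to the fibers of
$\widetilde\La\to\La$, the map $\theta$ is the inclusion $W\subset H^0(K)$. Hence
$c\ge w$, and $\DD$ projects injectively to the tangent bundle of $\La$.

We claim that $\DD$ is integrable. We have $d\theta=-du\wedge dx-dv\wedge dy$. So for
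sections $\del_1,\del_2$ of $\DD$,
\begin{equation}\label{curv}
\del_1v\,\del_2y-\del_2v\,\del_1y=\theta([\del_1,\del_2])\in H^0(K).
\end{equation}
Suppose that this expression is not identically zero. At a general point, consider the
map $\DD\to\C(C)^2$ given by $\del\mapsto(\del y,\del v)$. Its kernel has dimension at
most $\nu$, and its image $V$ generates a vector bundle of rank $2$ on $C$. A general
$\sigma\in V$ is a nowhere vanishing section of this bundle. So the map
$\sigma\wedge:V\to H^0(K)$ given by (\ref{curv}) has kernel $\C\sigma$, and
$\dim V\le g+1$. Then
$$\dim\La+w=c+\dim\DD\le2g+1+\nu\le2g+2+s,$$
contrary to (\ref{large}). This proves the claim.

Let $\La'$ be the leaf through our point. It is immersed in $\La$ and has dimension
$\dim\La+w-c\ge g+19+s>g+\nu$, so it is a subfamily. Choose functions $z_1,\ldots,z_c$
whose level sets are the leaves. Then $\theta=\sum\psi_j\,dz_j$, where the $\psi_j$ are
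sections of $\OO(K)$, linearly independent on each fiber. Take a vector field $\del$
with $\del z_j=1$ and $\del z_l=0$ for $l\neq j$. Contract $d\theta$ with $\del$ and
restrict to $\CC_{\La'}$. The result is
$$d\psi_j=(\del u)\,dx+(\del v)\,dy-(\del y)\,dv .$$
On $\CC_{\La'}$ we have $d\theta=0$, hence $dv\wedge dx\wedge dy=0$. Therefore
$d\psi_j\wedge dx\wedge dy=0$ there.

So $d\psi_j$ is a section of $\FF'(K)$, where $\FF'$ is the saturated sheaf attached to
$\La'$. It follows that $w(\La')\ge c\ge w$, and $\La'$ satisfies (\ref{large}). By
minimality, $\La'$ is open in $\La$ and $c=w$. The $\psi_j$ are the required sections.
\end{proof}

Fix $\La$ and $\psi_j$ as in the lemma. The next proof is the classical count of
vanishing orders used to show that leaves are algebraic (cf.\ \cite{BM}).

\begin{lem}
Each $\psi=\psi_j$ is algebraic over $\C(x,y)$.
\end{lem}

\begin{proof}
A polynomial of degree $\le\ell$ in $x,y,\psi$ gives a section $\Phi$ of $\OO(\ell K)$
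with $d\Phi\wedge dx\wedge dy=0$. Suppose that $\Phi$ vanishes to order exactly $l$
along a fixed general fiber $C=C_t$. Its leading term lies in
$\operatorname{Sym}^lT_t^*\La\otimes H^0(\ell K)$.

Near a general point of $C$, the section $\Phi$ is a function of $x,y$. So it equals a
generically nonzero multiple of $(y-y_0(x))^l$, where $y=y_0(x)$ is a local equation of
$\phi(C)$. Thus the leading term is a section of the line subbundle $M^{-l}(\ell K)$.
By (\ref{M}), this forces $l\le\ell$, and each such bundle has $O(\ell)$ sections. Hence
the functions $\Phi$ span a space of dimension $O(\ell^2)$. The space of polynomials has
dimension about $\ell^3/6$, so there is a relation.
\end{proof}

Let $Y$ be a smooth projective model of the field $\C(x,y,\psi_1,\ldots,\psi_w)$. Let $U$
be the span of the $\psi_j$ and of the polynomials of degree $\le3$ in $x,y$. Let $A$ be
the smallest divisor on $Y$ with $U\subset H^0(A)$. After blowing up, we may assume that
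$U$ generates $\OO(A)$ and that $(x,y)$ defines a morphism $Y\to\P^2$. If $H$ is the
preimage of the line at infinity, then $A\ge3H$.

The indeterminacy locus of the meromorphic map $\Psi:\CC_\La\dashrightarrow Y$ has
codimension at least $2$. So after shrinking $\La$ we may assume that $\Psi$ is a
morphism. Let $C$ be a general good fiber. It maps birationally onto its image in $Y$,
which we also denote by $C$. This image is nef, since it moves. Put
$$a=A\cdot C,\qquad\kappa=-K_Y\cdot C .$$

\begin{lem}\label{kap}
We have $3e\le a\le2g-2$, $\ \kappa+2w\ge a+22+s$, and $\kappa\ge20+s$.
\end{lem}

\begin{proof}
Since $U$ generates $\OO(A)$, we have $3D_\infty\le\Psi^*A\le K$. Let $\nu'$ be the
number of sections $q_j$ not contained in $\Psi^*A$. Then $3e\le a\le2g-2-\nu'$.

The other $e+\nu-\nu'$ sections in $Z$ are mapped into a curve. So the pull-back of a
local $2$-form from $Y$ restricts to zero on each of them. It therefore vanishes there
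as a section of $\Omega^2_{\CC_\La}(\log Z)$. Since $\Psi^*\Omega^1_Y$ maps to the
subbundle $\FF$, we get
$$\deg\FF|_C\ge-\kappa+e+\nu-\nu'.$$
Now (\ref{tan}) and (\ref{large}) give
$\kappa+2w\ge2g+20+s-\nu'\ge a+22+s$. Finally, $2w\le a+2$ by Clifford's theorem for the
special divisor $A|_C$.
\end{proof}

\subsection{The numerical contradiction}

By adjunction, $C^2\ge2g-2+\kappa>0$. Since $\kappa>0$, the class $K_Y$ is not
pseudoeffective. Let $\la>0$ be the smallest real number such that $P=K_Y+\la C$ is
pseudoeffective.

\begin{lem}\label{mmp}
The surface $Y$ is rational, and one of the following holds.

\noindent
(I) $\la\le18/(a+20)$.

\noindent
(II) $\la=2/b$, where $4b\ge e+13$, and for some $\eps\ge0$
$$\kappa+\eps b\le\la C^2,\qquad4b+\eps b\ge a/2+8 .$$
\end{lem}

\begin{proof}
We run the minimal model program. By the cone theorem \cite{KM}, the $K_Y$-negative
extremal rays are spanned by curves $R$ with $0<-K_Y\cdot R\le3$. If $P\cdot R>0$ for all
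of them, then $K_Y+\la'C$ is nef for some $\la'<\la$, because $C\cdot R$ and
$K_Y\cdot R$ are integers. This is impossible, so $P\cdot R\le0$ for some $R$.

If $R$ is a $(-1)$-curve, we contract it. The push-forward of $P$ is pseudoeffective,
and its pull-back is at most $P$. So it is not big, $\la$ does not change, and we can
repeat the step. We arrive at a birational morphism $\pi:Y\to Y_0$ such that
$P-\pi^*\pi_*P$ is effective, with two possible outcomes. Either $Y_0=\P^2$ and
$\pi_*P\equiv0$, or $Y_0$ is a $\P^1$-bundle with fiber $F$ and $\pi_*P\equiv\eps F$,
$\eps\ge0$.

In the first case $9/\la=-K_{Y_0}\cdot C\ge g+9$ by (G2), which gives (I).

In the second case put $b=C\cdot F$, so that $\la=2/b$. Suppose that $b=1$. Then
$A-(A\cdot F)C$ is orthogonal to $F$, so its square is at most $0$. As $A\cdot F\ge3$,
this gives $C^2\le2a/3<2g-2$, which is false. Hence $b\ge2$, and the base of the ruling
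is $\P^1$ by (G1). Now (G3) gives $4b\ge e+13$. Next, $\la C^2-\kappa=P\cdot C\ge\eps b$.
Finally, by (G2),
$$g+7\le-K_{Y_0}\cdot C=(8+2\eps)/\la=4b+\eps b .\qedhere$$
\end{proof}

\begin{lem}\label{range}
We have $\kappa\le3e$ and $\kappa\le3a/4$. In particular, $a\ge27$.
\end{lem}

\begin{proof}
The ramification divisor $K_Y+3H$ is effective, so $\kappa\le3e$. If $\kappa\le2e$ we
are done, since $a\ge3e$. So assume that $\kappa>2e$. Then $K_Y+2H$ is not effective.
By Riemann--Roch and adjunction, $h^0(K_Y+2H)\ge1+2H^2+K_Y\cdot H\ge H^2-1$. Hence
$H^2=1$, and $Y\to\P^2$ is a composition of blow-ups.

Let $c_l\ge0$ be the multiplicities of $C$ at the centers, so that
$\kappa=3e-\sum c_l$. Since $h^0(A)\ge11>h^0(\OO_{\P^2}(3))$, the divisor $A-3H$ contains
the proper transform $\Delta$ of a plane curve of some degree $j\ge1$. Its
multiplicities are at most $j$, so $\Delta\cdot C\ge j(e-\sum c_l)\ge\kappa-2e$.
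Therefore $a\ge e+\kappa\ge4\kappa/3$.
\end{proof}

Put $\tau=\max\{\la,2/a\}$. A general member of $|A|$ is smooth and irreducible.
Applying Clifford's theorem or Riemann--Roch on it, we get
$$2w\le2h^0(A)\le A^2+2+\max\{2,-K_Y\cdot A\}.$$
We have $-K_Y\cdot A\le\la a$ because $P\cdot A\ge0$. So Lemma \ref{kap} gives
\begin{equation}\label{Asq}
A^2\ge a+20+s-\tau a-\kappa .
\end{equation}
Also $\kappa\le\tau C^2$ because $P\cdot C\ge0$, and $A^2C^2\le a^2$ by the Hodge index
theorem. Consequently the concave function
$$Q(\xi)=\xi\,(a+20+s-\tau a-\xi)-\tau a^2$$
satisfies $Q(\kappa)\le0$. Recall that $20+s\le\kappa\le3a/4$. We will reach a
contradiction by showing that $Q$ is positive at both ends of this interval. The values
there are
$$Q(20+s)=a\big(20+s-\tau(a+20+s)\big),\qquad
Q(3a/4)=\tfrac a{16}\,(3a+240+12s-28\tau a).$$
In particular,
\begin{equation}\label{left}
\tau<20/(a+20)\ \Longrightarrow\ Q(20+s)>0 .
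\end{equation}

\smallskip\noindent
{\it Case (I).} Here $\tau\le18/(a+20)$, so (\ref{left}) applies. Also $Q(3a/4)>0$,
because
$$(3a+240)(a+20)-504a=3(a-34)^2+1332>0 .$$

\smallskip\noindent
{\it Case (II).} Here $\tau\le8/(e+13)$. By (\ref{basic}) and Lemma \ref{kap},
$$3e\le a\le6e-20,\qquad a\le3e+2s+1 .$$
The last inequality gives $12s\ge6(a-3e-1)$. So $Q(3a/4)>0$ follows from
$$(9a-18e+234)(e+13)-224a>0 .$$
The left side is linear in $a$. At $a=3e$ and $a=6e-20$ it equals $9e^2-321e+3042$ and
$36e^2-822e+5182$. Both polynomials have negative discriminant, so $Q(3a/4)>0$.

Suppose that $s\ge4$. Then
$$(20+s)(e+13)-8(a+20+s)\ge(s-4)(e-11)+48 .$$
The right side is positive for $e\ge11$. It is also positive for $7\le e\le10$, since
then $s\le\kappa-20\le3e-20\le10$. Thus $Q(20+s)>0$.

Suppose finally that $s\le3$. Then $3e+39\ge a+38-2s$, so $\tau\le24/(a+38-2s)$. Since
$a\ge27$, we have
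\begin{align*}
(a+38-2s)(a-4+s)-a(a+24)&=(10-s)a-(38-2s)(4-s)\\
&\ge7a-152>0 .
\end{align*}
This shows that $Q(24)=24(a-4+s)-\tau a(a+24)>0$. By concavity, $\kappa<24$. Then
(\ref{Asq}) gives $24A^2-\tau a^2\ge Q(24)>0$, whence
$$\la C^2\le\tau a^2/A^2<24 .$$
Now Lemma \ref{mmp} and $\kappa\ge20$ give $\eps b<4$, and so $8b>a+8$. We also have
$12b\ge3e+39\ge a+32$. Adding the two inequalities gives $10b>a+20$. Therefore
$\tau<20/(a+20)$, and (\ref{left}) applies.

\smallskip
In every case $Q(\kappa)>0$. This contradiction completes the proof of the upper bounds
in Theorem \ref{main}.\qed

\section{Complements}\label{compsec}

\subsection{Equality in Theorem \ref{main}}

(a) Take $C$ hyperelliptic and place the marked points in conjugate pairs of equal
weight. Let $D$ be a sum of $\lfloor d/2\rfloor$ arbitrary fibers of the $g^1_2$. If $d$
is odd, then $r$ is even, and we add a Weierstrass point to $D$. This family has
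dimension $2g-1+\lfloor d/2\rfloor+n/2$.

(b) Again take $C$ hyperelliptic. The points of weight $0$ are arbitrary. For each
$c>0$ we form $\lfloor n_c/2\rfloor$ conjugate pairs of points of weight $c$. The
remaining points go to distinct Weierstrass points. Let $B$ be the sum of the $o$
remaining points of odd weight. By our hypothesis on $r$ and $o$, the divisor
$rB+\sum m_jp_j$ is a multiple of the $g^1_2$. If $d-o$ is odd, then $r$ is even, and we
add a Weierstrass point to $B$. Now $L=\lfloor(d-o)/2\rfloor g^1_2+B$ is an $r$-spin
structure with $h^0(L)\ge i+1$. The family has dimension $2g-1+\mu$.

(c) For $n=0$ we have $d=2j$ and $g=3j+1$ with $j\ge1$, so $g+2d-1\ge2g-1$. Take a curve
$\Gamma$ of genus $j-1$ and a general line bundle $G$ of degree $j$ on it. Then $|G|$ is
a base point free nonspecial pencil. Put $\eta=G^3\otimes\om_\Gamma^{-1}$. Its degree is
$j+4$, so $\eta^2$ is very ample. Let $\pi:C\to\Gamma$ be the double cover defined by a
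general section of $\eta^2$, and let $L=\pi^*G$. Then $L^3\simeq\om_C$ and
$$h^0(L)=h^0(G)+h^0(\om_\Gamma\otimes G^{-2})=2 .$$
Near this point the map $\PP^+\to S^1_3$ has finite fibers. So $\dim S^1_3\ge g+2d-1$ by
Theorem \ref{pencil}.\qed

\subsection{Remarks on Theorem \ref{pencil}}

\begin{proof}[Proof of Corollary \ref{teix}]
We may forget the points of weight $0$. A general pencil in $|L|$ is base point free. By
uniform position its monodromy group is the symmetric group, so it is primitive. It also
avoids the finitely many members of $|L|$ contained in $\sum m_jp_j$. Hence
$\dim X+2(i-1)\le\dim\PP=g+2d+n+r-4$.
\end{proof}

For $n=0$ and even $r\ge2$, the stack $\PP$ is nonempty for every $d\ge2$. To see this,
take a simply branched cover of $\P^1$ of degree $d$ by an elliptic curve, and pull it
back along a general map $\P^1\to\P^1$ of degree $r/2+1$.

Primitivity cannot be dropped from Theorem \ref{pencil}. Take $n=0$, $r\ge3$ and $d\ge4$
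even. The pencils in $(d/2)g^1_2$ on hyperelliptic curves form a family of dimension
$2g-3+d$, which exceeds $g+2d+r-4$.

\subsection{Theta-characteristics}\label{twosec}

For $r=2$ and $n=0$, the natural analogue of Theorem \ref{main} would be
$$\dim S^i_2\le\max\Big\{3g-3-\binom{i+1}2,\ 2g-1\Big\}.$$
We have not proved or disproved this. The construction of section \ref{netsec} can be
carried out for larger linear systems, but the bundle of rank $2$ in the proof of Lemma
\ref{leaf} is then replaced by one of higher rank. The bound $\dim V\le g+1$, which
forced integrability, is no longer available.

\begin{thebibliography}{99}

\bibitem{AC} E.~Arbarello, M.~Cornalba, {\it Footnotes to a paper of Beniamino Segre},
Math. Ann. 256 (1981), 341--362.

\bibitem{Be} L.~Benzo, {\it Components of moduli spaces of spin curves with the expected
codimension}, arXiv:1307.6954.

\bibitem{BM} F.~Bogomolov, M.~McQuillan, {\it Rational curves on foliated varieties},
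in: Foliation theory in algebraic geometry, Springer, 2016.

\bibitem{Bud} A.~Bud, {\it Brill--Noether loci and strata of differentials},
arXiv:2402.11599.

\bibitem{Bul} E.~Bullock, {\it Subcanonical points on algebraic curves},
arXiv:1002.2984.

\bibitem{H} J.~Harris, {\it Theta-characteristics on algebraic curves},
Trans. Amer. Math. Soc. 271 (1982), 611--638.

\bibitem{HM} J.~Harris, I.~Morrison, {\it Moduli of curves}, Springer, 1998.

\bibitem{KM} J.~Koll\'ar, S.~Mori, {\it Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem{Me} S.~Merkulov, {\it Existence and geometry of Legendre moduli spaces},
Math. Z. 226 (1997), 211--265.

\bibitem{P} A.~Polishchuk, {\it Moduli spaces of curves with effective $r$-spin
structures}, in: Gromov--Witten theory of spin curves and orbifolds,
Contemp. Math. 403, Amer. Math. Soc., 2006, 1--20.

\bibitem{T} M.~Teixidor i Bigas, {\it Half-canonical series on algebraic curves},
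Trans. Amer. Math. Soc. 302 (1987), 99--115.

\end{thebibliography}

\end{document}
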